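\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\calJ}{\mathcal{J}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

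\title{On $x^r+y^r=dz^p$ for all large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\geq 7$ be a prime and $d$ an odd positive integer with no prime factor congruent to $1$ modulo $r$. We prove that, for every sufficiently large prime $p$, the equation $x^r+y^r=dz^p$ has no non-trivial primitive solutions with $2\mid x+y$ or $r\mid x+y$. Freitas and Najman had reached this conclusion for a positive density of exponents. For almost all such $d$, described by explicit congruences, we show that there are no non-trivial primitive solutions at all when $p$ is large. The proof combines the modular method with a quadratic descent.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Fermat-type equation
\begin{equation}\label{E:rrp}
x^r+y^r=dz^p,
\end{equation}
where $r\geq 7$ is a fixed prime, $p$ is a varying prime, and $d$ is a fixed odd positive integer with no prime factor congruent to $1$ modulo $r$. We say that an integer solution $(a,b,c)$ is \emph{primitive} when $\gcd(a,b)=1$, and \emph{non-trivial} when $abc\neq0$.

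The condition on the prime factors of $d$ is customary (see \cite{Kraus,Recipes,Freitas}); it forces all of them to divide $a+b$. Some restriction is needed, since a solution with $c=1$ is a solution for every $p$. The identities $1^r+1^r=2$ and $3^7+4^7=7^2\cdot379$ show that neither of our two assumptions on $d$ can be deleted from Theorem~\ref{T:main} below.

Equation~\eqref{E:rrp} has been solved for a few pairs $(r,d)$, for instance in \cite{multi}, but much less is known for general $r$. For odd $d$ that is prime to $r$ and not an $r$-th power, Freitas and Najman \cite{FN} used a symplectic argument to exclude the solutions with $2\mid a+b$ or $r\mid a+b$ for a set of exponents $p$ of positive density. For $d=1$ and all large $p$, Mocanu \cite{Mocanu} excluded even $c$ for many $r<150$. Billerey, Chen, Dieulefait and Freitas \cite{Legendre} recently excluded odd $c$ divisible by $r$, again for $d=1$, for the $250$ primes $r<3000$ such that $2$ is inert in $\Q(\zeta_r)^+$. Finally, for $r\geq11$, Freitas \cite{Freitas} showed that there are no solutions for large $p$ when $d$ is prime to $3r$, has no prime factor congruent to $1$ modulo $r$, and is divisible by every prime in a certain finite set defined in terms of Hilbert newforms. Our main result is as follows.

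\begin{theorem}\label{T:main}
Let $r\geq7$ be a prime and $d\geq 1$ an odd integer with no prime factor congruent to $1$ modulo $r$. For every sufficiently large prime $p$, equation~\eqref{E:rrp} has no non-trivial primitive solution $(a,b,c)$ with $2\mid a+b$ or $r\mid a+b$.
\end{theorem}

For these $r$ and $d$, this replaces the positive density of exponents in \cite{FN} by all but finitely many.\footnote{In \cite{FN} primitive means $\gcd(a,b,c)=1$. When $r\nmid d$, Theorem~\ref{T:main} holds with this convention too: divide $a$ and $b$ by $m=\gcd(a,b)$, and $d$ by $m^r$.} It also allows $d=1$, which is excluded there. So the first case $r\mid z$ of $x^r+y^r=z^p$ is settled for every prime $r\geq7$ and all large $p$.

The idea of the proof is the following. Suppose that $c$ is odd and $r\mid a+b$. If the quadratic factors of $a^r+b^r$ over $\Q(\zeta_r)^+$ generated squares of ideals away from $r$, quadratic reciprocity would give a contradiction. There is no reason for them to do so. However, if there are solutions for infinitely many $p$, the $2$-adic representations of the newforms produced by level lowering yield an element $\kappa$ which behaves like such a factor at $2$, $r$ and $\infty$, and has even valuation elsewhere. Most of the work lies in determining $\kappa$ at $2$.

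We use the Frey curves of \cite{Recipes} and compare inertial fields as in \cite{multi}. A congruence modulo $16$ among four of these curves was used in \cite{Freitas} at the primes above $3$, and Lemma~\ref{L:16} is a congruence of the same kind. Passing from $p$ to a small prime is an idea found in \cite{Darmon,Legendre}, where the small prime is $r$. The case of even $c$ is easier. It uses a Frey variety of the type introduced by Darmon \cite{Darmon}, whose modularity we take from the recent preprint of Mocanu, Pacetti and Villagra Torcomian \cite{MPV}.

Our second theorem removes the conditions on $a+b$ for most $d$.

\begin{theorem}\label{T:second}
Let $r$ and $d$ be as in Theorem~\ref{T:main}, and suppose that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $r\mid d$;
\item some prime $q\mid d$ has even order $2m$ modulo $r$, and $q^m\equiv1\pmod4$;
\item $d>1$ and every prime $q\mid d$ has even order modulo $r$.
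\end{enumerate}
Then, for every sufficiently large prime $p$, equation~\eqref{E:rrp} has no non-trivial primitive solution.
\end{theorem}

Condition (ii) holds as soon as $d$ has one prime factor $q\equiv1\pmod 4$ that is a quadratic non-residue modulo $r$. These primes have density $1/4$. Hence, for each $r$, the theorem applies to a subset of relative density one of the coefficients $d$ under consideration.

One expects the conclusion of Theorem~\ref{T:second} for all these $d>1$, and that of Theorem~\ref{T:main} for all odd $d$ prime to $r$. We do not prove either statement in full (see Remark~\ref{R:hyp}). Nor do we treat $r=5$, as the argument needs three quadratic factors.

\section{The Frey curves}

Let $\zeta$ be a primitive $r$-th root of unity, $L=\Q(\zeta)$, $K=\Q(\zeta)^+$ and $n=[K:\Q]$. Let $\fr$ be the prime of $K$ above $r$. We identify $I=(\Z/r\Z)^\times/\{\pm1\}$ with $\Gal(K/\Q)$ through $\sigma_i:\zeta\mapsto\zeta^i$. Put $\theta_i=\zeta^i+\zeta^{-i}$ and $\delta_i=\zeta^i-\zeta^{-i}$. For a non-trivial primitive solution $(a,b,c)$ and $i\in I\cup\{0\}$, set
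\[
f_i=(a-b)^2+\theta_i^2ab=(a+b)^2+\delta_i^2ab=(a+\zeta^{2i}b)(a+\zeta^{-2i}b).
\]
The $f_i$ are totally positive, $f_0=(a+b)^2$, and $a^r+b^r=(a+b)\prod_{i\in I}f_i$. For $i\neq j$ the element $\theta_i^2-\theta_j^2=\delta_{i+j}\delta_{i-j}$ generates $\fr$, so the $f_i$ are pairwise coprime away from $\fr$. For $i\in I$, the valuation $v_\fr(f_i)$ is $1$ if $r\mid a+b$ and $0$ otherwise. Every other prime factor of $f_i$ lies above a prime congruent to $1$ modulo $r$.

We use three kinds of Frey curves over $K$. The first is
\[
F:Y^2=X(X-u)(X-\bar u),\qquad u=\delta_1(\zeta a+\zeta^{-1}b),
\]
for which $u\bar u=-\delta_1^2f_1$ and $u-\bar u=\delta_1\theta_1(a+b)$. Next, for distinct $i,j\in I$, let
\[
F_{ij}:Y^2=X\bigl(X^2+2(\theta_i^2-\theta_j^2)(a+b)X+A_{ij}\bigr),\qquad A_{ij}=-\delta_j^2(\theta_i^2-\theta_j^2)f_i.
\]
Since $A_{ij}+A_{ji}=(\theta_i^2-\theta_j^2)^2f_0$, its discriminant is $64A_{ij}^2A_{ji}$. Finally, for a subset $T=\{i,j,k\}$ of $I\cup\{0\}$ with three elements, let
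\[
Z_T:Y^2=(X-e_i)(X-e_j)(X-e_k),\qquad e_i=\theta_i^2(a-b)^2-\theta_j^2\theta_k^2ab,
\]
so that $e_i-e_j=(\theta_i^2-\theta_j^2)f_k$. These last are the curves of \cite{Recipes}.

\begin{proposition}\label{P:reduction}
For $p$ large in terms of $r$ and $d$, the following hold.
\begin{enumerate}[\rm(i)]
\item The Frey curves are semistable at every prime $\fl\nmid2r$, and $p\mid v_\fl(\Delta)$ if also $\fl\nmid d$.
\item If $\fl\mid d$ and $\fl\neq\fr$, then $F_{ij}$ has good reduction at $\fl$, while $F$ and the $Z_T$ with $0\in T$ have multiplicative reduction with $p\nmid v_\fl(\Delta)$.
\item Inertia at $\fr$ acts on $F_{ij}[p]$ through a cyclic group, of order $4$ if $r\mid a+b$ and of order $2$ otherwise.
\item If $r\mid a+b$ and $0\in T$, then $v_\fr(j(Z_T))$ is negative and prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
A prime $\fl\nmid 2r$ divides at most one $f_i$, so at most two roots of each cubic coincide modulo $\fl$. If $\fl\mid f_i$, then $v_\fl(f_i)$ equals $v_\fl(dc^p)$ for $i\neq0$, and twice this for $i=0$. If $\fl\mid d$, then $\fl\mid f_0$. This gives (i) and (ii).

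The curve $F_{ij}$ has potentially good reduction at $\fr$, with $v_\fr(\Delta)=9$ if $r\mid a+b$ and $v_\fr(\Delta)=6$ otherwise, which gives (iii). In (iv) we have
\[
v_\fr(j(Z_T))=2-2(r-1)v_r(a+b)\equiv 2r-2(r-1)v_r(d)\pmod p,
\]
and the integer on the right is non-zero.
\end{proof}

By a \emph{newform} we mean a Hilbert newform over $K$ of parallel weight $2$ and trivial character. We need the following known results.

\begin{enumerate}[(M1)]
\item Every elliptic curve $E/K$ is modular (\cite{DNS} for $r=7$, \cite{Yoshikawa} for $r\geq11$). If $p$ exceeds a constant depending on $K$ and $E$ is semistable above $p$, then $\rhobar_{E,p}$ is irreducible \cite[Theorem~6]{FS}.
\item Let $p>r$, and let $\rhobar$ be an irreducible mod $p$ representation, finite flat above $p$, arising from a newform whose level is squarefree at $p$. Then one may remove from the level every prime that divides it exactly once and at which $\rhobar$ is finite flat; away from $p$ this means unramified. This is the level lowering of Fujiwara, Jarvis and Rajaei; see the proof of \cite[Theorem~7]{FS}.
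\item The Galois representations of a newform $\ff$ form a strictly compatible system \cite{Carayol,Taylor}, and $|a_\fl(\ff)|\leq2\sqrt{\Norm\fl}$ in every complex embedding \cite{Blasius2}.
\item A newform with rational eigenvalues comes from an elliptic curve over $K$ if $n$ is odd, or if it is special or supercuspidal at some finite prime \cite{Carayol,Blasius1}.
\end{enumerate}

\begin{proposition}\label{P:limit}
Suppose we are given a sequence of non-trivial primitive solutions of \eqref{E:rrp} with $p\to\infty$. After passing to a subsequence, the following hold.
\begin{enumerate}[\rm(i)]
\item The pair $(a,b)$ is constant modulo $4r$, and eventually constant modulo each prime.
\item For each Frey curve $E$ there is a fixed newform $\ff_E$ with rational eigenvalues such that $\rhobar_{E,p}\simeq\rhobar_{\ff_E,p}$ along the sequence. Away from $2r$, its level is the product of the primes of multiplicative reduction of $E$ that divide $d$.
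\item For each prime $\fl\nmid2rd$, eventually $\fl$ divides no $f_i$ and $a_\fl(E)=a_\fl(\ff_E)$ for every $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is a diagonal argument. By Proposition~\ref{P:reduction}, (M1) and (M2), each $\rhobar_{E,p}$ arises from a newform of bounded level of the stated shape, and we may take this form to be constant. Fix $\fl\nmid 2rd$. If $E$ had multiplicative reduction at $\fl$ infinitely often, we would get $a_\fl(\ff_E)=\pm(\Norm\fl+1)$, against (M3). So $E$ eventually has good reduction at $\fl$; applied to the $Z_T$, this shows that $\fl$ divides no $f_i$. By (i) the integer $a_\fl(E)$ is eventually constant. It is congruent to $a_\fl(\ff_E)$ modulo arbitrarily large primes, hence equal to it. In particular $\ff_E$ has rational eigenvalues.
\end{proof}

We write $\varrho_E:G_K\to\GL_2(\Z_2)$ for the $2$-adic representation of the form $\ff_E$. The rest of this section describes what traces modulo $4$, $8$ and $16$ can detect.

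Quadratic characters will be written additively, with values in $\F_2$, and products of characters are products of $\F_2$-valued functions. We identify the class of $x\in K^\times$ modulo squares with the character $[x]$ of $K(\sqrt x)/K$, and put
\[
\epsilon=[-1],\qquad \chi=[\delta_1^2],\qquad \nu=\epsilon+\chi,\qquad \mu_{ij}=[\theta_i^2-\theta_j^2].
\]
Thus $\chi$ cuts out $L$, and $\mu_{ji}=\mu_{ij}+\epsilon$. For $i\in I$ we have $\mu_{i0}=\chi$ and $[-\delta_i^2]=\nu$.

Over a finite field of odd order, descent by $2$-isogeny shows that
\begin{equation}\label{E:mod4}
\parbox{0.82\textwidth}{the number of points of $Y^2=X(X^2+2tX+A)$ is $2$ modulo $4$ if both $A$ and $t^2-A$ are non-squares, and is divisible by $4$ otherwise.}
\end{equation}
The global counterpart is the following well-known observation (compare \cite{Katz}).

\begin{lemma}\label{L:4}
Let $\varrho:G_K\to\GL_2(\Z_2)$ be continuous, with $\det(1-\varrho(g))$ even for all $g$. Then $\frac12\det(1-\varrho)\equiv\chi_1\chi_2\pmod 2$ for two quadratic characters $\chi_1,\chi_2$, possibly trivial, which are unramified wherever $\varrho$ is. If $\varrho$ comes from an elliptic curve, then each of them cuts out the $2$-division field of a $K$-isogenous curve.
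\end{lemma}

\begin{proof}
The image modulo $2$ has no element of order $3$, so in some basis $\varrho=\left(\begin{smallmatrix}*&x\\2y&*\end{smallmatrix}\right)$. Take $\chi_1=x$ and $\chi_2=y$ modulo $2$. Their roles are exchanged in a neighbouring lattice.
\end{proof}

Now let $H:Y^2=(X-e_1)(X-e_2)(X-e_3)$ be an elliptic curve with $e_i\in K$. Then $G_K$ acts on $H[4]$ by $1+2\Phi_H$, where $\Phi_H:G_K\to\operatorname{End}(H[2])=M_2(\F_2)$ is a homomorphism to the additive group. Put $R_i=(e_i,0)$ and $x_{ij}=[e_i-e_j]$, and write the Weil pairing additively. The formulas of $2$-descent \cite[\S X.1]{Silverman} read
\begin{equation}\label{E:Phi}
\langle\Phi_HR_i,R_j\rangle=x_{ij},\qquad \langle\Phi_HR_i,R_i\rangle=x_{ij}+x_{ik}\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}
Conversely, any characters $x_{ij}$ with $x_{ij}+x_{ji}=\epsilon$ define a homomorphism $G_K\to M_2(\F_2)$ by \eqref{E:Phi}. Its trace is $\epsilon$ and its determinant is
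\[
Q(x)=x_{12}x_{23}+x_{13}x_{21}+x_{13}x_{23}.
\]
At an odd prime $\fl$ of good reduction, $\frac14\#H(\F_\fl)\equiv Q(x)(\Frob_\fl)\pmod2$.

\begin{lemma}\label{L:16}
Let $\fl\nmid2r$ be a prime dividing no $f_i$. Then $\sum_Ta_\fl(Z_T)$ modulo $16$, where $T$ runs over the four triples in $\{0,1,2,4\}$, depends only on $\fl$ and on the quadratic residue symbols of $f_1,f_2,f_4$ at $\fl$.
\end{lemma}

\begin{proof}
Consider over $\F_\fl$ the five linear forms $abX+(a-b)^2W$ and $X-\theta_i^2W$, for $i=0,1,2,4$. Sum the quadratic character of the product of an even number of them, over all such products and all points of $\mathbb P^1(\F_\fl)$. The empty product contributes $\Norm\fl+1$, and a product of two forms contributes $0$. A product of four forms contributes minus the trace of Frobenius of the associated curve of genus one. Four of these five curves have the $Z_T$ as Jacobians, and the fifth does not depend on $(a,b)$.

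On the other hand, a point where no form vanishes contributes $0$ or $16$. The zero of one form contributes $8$ if the other four have the same symbol there, and $0$ otherwise. This is decided by the symbols of the resultants $\pm f_i$ and $\pm(\theta_i^2-\theta_j^2)$.
\end{proof}

\section{Two invariants at 2}

Let $M$ be the maximal unramified extension of $\Q_2$, with valuation $v$ and ring of integers $\mathcal O$. Define a homomorphism $w:M^\times\to\overline\F_2$ by $w(2)=0$ and $w(x^2(1+2y))=y\bmod2$, for $x\in\mathcal O^\times$ and $y\in\mathcal O$. Then $x\in M^\times$ is a square if and only if $v(x)$ is even and $w(x)=0$. We have $w(-1)=1$, and
\begin{equation}\label{E:w}
w(\alpha^2-\beta^2)=\frac{\beta}{\alpha+\beta}\qquad(\alpha,\beta\in\mathcal O,\ \alpha+\beta\in\mathcal O^\times).
\end{equation}

Call an elliptic curve $H:Y^2=(X-e_1)(X-e_2)(X-e_3)$, with $e_i\in M$, \emph{admissible} if it has potentially good reduction and $3$ divides $[M(H[3]):M]$. The last condition means that $3\nmid v(\Delta)$. In particular $H$ is admissible if the differences $e_i-e_j$ are units.

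We attach two invariants to an admissible curve. The first is the class $\tau(H)\in M^\times/M^{\times2}$ such that the twist of $H$ by $\tau(H)$ has conductor exponent at most $3$. We show below that it exists. It is unique, because both ramification breaks of that twist are at most $1/2$, whereas a non-trivial quadratic character of $G_M$ has break at least $1$.

For the second, put $J(H)=0$ if the $3$-division polynomial of $H$ is reducible over $M$. Otherwise let $\varpi$ be a uniformizer of the quartic field it defines, and put
\[
J(H)=4\Norm(\varpi)^6/\disc(\varpi)^2\in M^\times/(1+2\mathcal O).
\]
We regard $\overline\F_2^\times$ as a subgroup of this quotient. Another uniformizer is $t\varpi$ modulo $\varpi^2$ for some $t\in\mathcal O^\times$, and multiplies both numerator and denominator by $t^{24}$ modulo $1+2\mathcal O$. So $J(H)$ is well defined. It is unchanged by quadratic twists and is equivariant for $\Gal(M/\Q_2)$.

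For $p\geq5$, the module $H[p]$ determines the conductors of all twists of $H$. It also determines the field $M(H[3])=M(H[p])$. The $3$-division polynomial is irreducible exactly when this field has group $\SL_2(\F_3)$, and then the quartic subfield is unique up to conjugacy. Hence:
\begin{equation}\label{E:same}
\parbox{0.82\textwidth}{if $H$ is admissible, $H'/M$ has full $2$-torsion and $H'[p]\simeq H[p]$ for some prime $p\geq5$, then $H'$ is admissible, $\tau(H')=\tau(H)$ and $J(H')=J(H)$.}
\end{equation}

For a triple $\beta=(\beta_1,\beta_2,\beta_3)$, let $s_1,s_2,s_3$ be its elementary symmetric functions and $D=\prod_{i<j}(\beta_i+\beta_j)$.

\begin{lemma}\label{L:local}
Let $H$ be admissible.
\begin{enumerate}[\rm(i)]
\item The class $\tau=\tau(H)$ exists. If $\omega$ is either $w$ or $v\bmod 2$, and $x_{ij}=\omega(e_i-e_j)$, then $Q(x)=\omega(\tau)\omega(-\tau)$.
\item If $e_i\equiv\beta_i^2\pmod4$, with $\beta_i\in\mathcal O$ distinct modulo $2$, then $\tau=-1$ and $J(H)=s_2^3/D^2\bmod2$.
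\item If $\tau=-1$ and $w(e_i-e_j)=\beta_j/(\beta_i+\beta_j)$ for distinct non-zero $\beta_i\in\overline\F_2$, then $J(H)=s_2^3/D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Twisting by $t$ adds $\omega(t)\omega(-t)$ to both sides of the formula. So we may assume that the $e_i$ are integral and that their differences have valuations $0,0,m$. Potentially good reduction gives $m\leq4$, and $3\nmid v(\Delta)=4+2m$ leaves $m\in\{0,2,3\}$.

If $m\geq2$, a further twist gives roots $(0,\lambda,-1)$ with $v(\lambda)=m$, and hence the model $Y^2+2XY=X^3-\lambda X^2-\lambda X$. Tate's algorithm gives type $\mathrm I_l^*$ with $l\geq1$ if $m=2$, and type $\mathrm{III}^*$ if $m=3$. By Ogg's formula $\tau=1$. Also $x_{13}=x_{23}=0$, so $Q(x)=0$.

If $m=0$, write $e_i=\beta_i^2+2\gamma_i$ and $d_i=\beta_j+\beta_k$. Replacing $X$ by $X-s_2$ turns the cubic into
\begin{equation}\label{E:cubic}
\prod_i(X-d_jd_k-2\gamma_i)=X^3+a_2X^2+a_4X+a_6,
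\end{equation}
where $2\mid a_4$ and $a_6$ is a unit with $w(a_6)=1+\sum_i\gamma_id_i/D$. After twisting by $a_6$ the constant term is a square, so the Kodaira type is not $\mathrm{II}$. As $v(\Delta)=4$, the conductor exponent is then at most $3$. Thus $\tau=a_6$.

In particular, $\tau=-1$ if and only if $\sum_i\gamma_id_i\equiv0\pmod2$, that is, if and only if $\gamma_i$ is an affine function of $\beta_i$ modulo $2$. Equivalently, after translating $X$ and the $\beta_i$, we have $e_i\equiv\beta_i^2\pmod4$. We may twist so that this holds. For $\omega=v$ both sides of the formula then vanish. For $\omega=w$, \eqref{E:w} gives $D\,Q(x)=\beta_3(\beta_1d_1+\beta_2d_2+\beta_3d_3)=0$, as required.

(ii) We have just seen that $\tau=-1$. The $3$-division polynomial of \eqref{E:cubic} is
\[
\Psi=3X^4+4a_2X^3+6a_4X^2+12a_6X+4h,\qquad h=a_2a_6-a_4^2/4\equiv D^2s_2\pmod2.
\]
If $2\mid h$, its Newton polygon shows that it has a root in $M$. Otherwise its roots $z_1,\dots,z_4$ have valuation $1/2$. Write $\approx$ for equality up to a unit with residue $1$. Then $\Psi'(z_l)\approx4a_6$, and the Newton polygon of $\Psi(z_l+X)/X$ shows that the differences of the roots have valuation $2/3$. Hence $z_l^2-z_{l'}^2\approx(z_l-z_{l'})^2$.

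Choose $t\in\mathcal O$ with $t^2\equiv h\pmod2$ and put $\varpi=z_1^2/2-t$. From $\Psi(z_1)=0$ we get $\varpi^2\approx a_6z_1$. So $v(\varpi)=1/4$, the polynomial $\Psi$ is irreducible, and $\varpi$ is a uniformizer. Moreover
\[
\Norm(\varpi)^2\approx4a_6^4h,\qquad \disc(\varpi)\approx2^{-12}(4a_6)^8=2^4a_6^8.
\]
Therefore $J(H)=h^3/a_6^4=s_2^3/D^2$ modulo $2$.

(iii) The hypothesis gives $w(e_i-e_k)\neq w(e_j-e_k)$, which excludes $m\geq2$. By the proof of (i), $H$ has a model with $e_i\equiv\beta_i'^2\pmod4$. By \eqref{E:w}, $\beta'$ is proportional to $\beta$ modulo $2$, and we apply (ii).
\end{proof}

We now fix an embedding $L\subset M$. The residues of the $\theta_i$, for $i\in I$, are distinct and different from $0$ and $1$. They have the same degree over $\F_2$, and their sum is $1$. We denote them again by $\theta_i$, and put $\theta=\theta_1$, so that $(\theta_1,\theta_2,\theta_4)=(\theta,\theta^2,\theta^4)$. We have $\theta^3\neq1$, because $r\neq5$, and $1+\theta^2+\theta^3=0$ only for $r=7$. We choose the embedding so that
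\begin{equation}\label{E:generic}
\theta^4+\theta^3+\theta^2+\theta+1\neq0,\qquad \theta^8+\theta^7+\theta^6+\theta^5+\theta^4+\theta+1\neq0.
\end{equation}
To see that this is possible, note that both polynomials are irreducible over $\F_2$. If every $\theta_i$ were a root of one of them, then $2$ would be inert in $K$, with $n=4$ or $n=8$. But $9$ is not prime, and $2$ is not inert for $r=17$.

\section{Proof of Theorem~\ref{T:main}}

Both theorems depend on the following descent, which we prove first. Let $K_2$ be the largest subfield of $K$ whose degree is a power of $2$. Its narrow class number is odd. Indeed, by Kronecker--Weber the group of the maximal pro-$2$ extension of $\Q$ unramified outside $r\infty$ has cyclic abelianization. So that extension is abelian, lies in $L$, and is totally ramified at $r$.

\begin{proposition}\label{P:descent}
Consider a sequence as in Proposition~\ref{P:limit} with $a+b$ odd, and assume that $d>1$ or $r\mid a+b$. Then $r\nmid a+b$ and $4\mid ab$. Moreover, there is $\kappa\in K^\times$ such that $[\kappa]$ is unramified everywhere, $\Norm_{K/K_2}(\kappa)$ is a square, and
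\begin{equation}\label{E:kappa}
\tfrac12\det(1-\varrho_F)\equiv\chi\cdot(\nu+[\kappa])\pmod2.
\end{equation}
\end{proposition}

\begin{proof}
For $\fl\nmid2rd$, let $\phi_i(\fl)\in\F_2$ be the eventual value of the quadratic residue symbol of $f_i$ at $\fl$. We do not know that $\phi_i$ is a character. Let $\iota$ be an element of an inertia group at $\fr$ with $\chi(\iota)=1$, so that $[x](\iota)=v_\fr(x)\bmod2$.

\medskip
\noindent\emph{Step 1: construction of $\kappa$.}
Apply Lemma~\ref{L:4} to $\varrho_F$. By \eqref{E:mod4} and Proposition~\ref{P:limit}(iii), we have $\chi_1\chi_2=\chi\cdot(\nu+\phi_1)$ at every $\fl\nmid 2rd$. So $\chi_1\chi_2$ vanishes on $G_L$. A group is not the union of two proper subgroups, so one of the two factors is $0$ or $\chi$. Hence \eqref{E:kappa} holds for some $\kappa\in K^\times$. At a complex conjugation $\det(1-\varrho_F)=0$, $\chi=1$ and $\nu=0$, so $\kappa$ is totally positive.

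Put $\kappa_i=[\sigma_i\kappa]$ for $i\in I$, and $\kappa_0=0$. Since $\phi_i(\sigma_i\fl)=\phi_1(\fl)$, we obtain
\begin{equation}\label{E:inert}
\phi_i(\fl)=\kappa_i(\fl)\qquad\text{whenever }\chi(\fl)=1.
\end{equation}
The value $\varepsilon_r=\kappa_i(\iota)\in\{0,1\}$ does not depend on $i\in I$.

\medskip
\noindent\emph{Step 2: $\kappa$ away from $2$.}
For distinct $i,j\in I$ put
\[
P_{ij}(z)=(\nu+\mu_{ij}+z_i)(\nu+\mu_{ji}+z_j),\qquad \alpha_{ij}=\nu+\mu_{ij}+\kappa_i.
\]
Now let $\chi_1,\chi_2$ be the characters that Lemma~\ref{L:4} attaches to $\varrho_{F_{ij}}$. By \eqref{E:mod4}, $\chi_1\chi_2=P_{ij}(\phi)$ at every $\fl\nmid 2rd$. By \eqref{E:inert} and Chebotarev, $\chi_1\chi_2=\alpha_{ij}\alpha_{ji}$ on the coset $\chi=1$.

The element $\theta_i^2-\theta_j^2$ has trace zero, so it takes both signs. Thus $(\alpha_{ij},\alpha_{ji},\chi)$ takes the values $(0,1,1)$ and $(1,0,1)$ at complex conjugations, and $(\varepsilon_r,\varepsilon_r,1)$ at $\iota$. These three characters are therefore independent. The conditions $\chi=\chi_1=\chi_2=1$ and $\chi=\alpha_{ij}=\alpha_{ji}=1$ define the same subset of $G_K$. It follows that $\chi_1$ and $\chi_2$ are two distinct members of $\{\alpha_{ij},\,\alpha_{ji},\,\alpha_{ij}+\alpha_{ji}+\chi\}$.

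Suppose that the third member occurs. Exchanging $i$ and $j$ if necessary, we have
\[
(\alpha_{ij}+y_i)(\alpha_{ji}+y_j)=\alpha_{ij}(\alpha_{ij}+\alpha_{ji}+\chi)
\]
at every $\fl\nmid2rd$, where $y_i=\phi_i+\kappa_i$. By Galois conjugation the same holds for every pair of consecutive terms of the cycle $i,ti,t^2i,\dots$ in $I$, where $t=j/i$. Take a complex conjugation $\gamma$, and a prime $\fl$ at which all these characters take the same values as at $\gamma\iota$. There $\chi=0$ and $\alpha_{ij}+\alpha_{ji}=1$. Ordering $\F_2$ by $0<1$, the equation says that $y_i<y_j$ if $\alpha_{ij}=1$, and $y_i\leq y_j$ if $\alpha_{ij}=0$. But $\alpha_{ij}(\gamma\iota)=\mu_{ij}(\gamma)+\varepsilon_r$ takes both values along the cycle, since real numbers cannot increase or decrease all the way around it. This is a contradiction.

So $\{\chi_1,\chi_2\}=\{\alpha_{ij},\alpha_{ji}\}$, and hence
\begin{equation}\label{E:P}
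P_{ij}(\phi)=P_{ij}(\kappa)\qquad\text{at every }\fl\nmid2rd.
\end{equation}
The level of $\ff_{F_{ij}}$ is supported on $2r$, so $\kappa$ has even valuation at every prime not dividing $2r$. By Proposition~\ref{P:reduction}(iii) and (M3), the trace of $\varrho_{F_{ij}}(\iota)$ is $0$ if $r\mid a+b$, and $\pm2$ otherwise. Its determinant is $1$, and $\chi_1\chi_2(\iota)=\varepsilon_r$. Therefore $\varepsilon_r=1$ if and only if $r\mid a+b$.

\medskip
\noindent\emph{Step 3: $\kappa$ at $2$, up to two exceptions.}
Put $\pi=ab/2\bmod2$, so that $w(f_i)=\pi\theta_i^2$, and from now on let
\[
y_i=w(\kappa_i)+w(f_i)\in\overline\F_2.
\]
We want to show that $v(\kappa_i)$ is even and $y_i=0$ for all $i\in I$.

For a triple $T$, let $X_T:G_K\to M_2(\F_2)$ be defined by \eqref{E:Phi} with $x_{ij}=\mu_{ij}+\kappa_k$. Expanding $Q$, with $z_0=0$, gives
\begin{equation}\label{E:QP}
Q(\mu_{ij}+z_k)=\sum_{\{i,j\}\subset T\setminus\{0\}}P_{ij}(z)+(\text{terms independent of }z).
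\end{equation}
Suppose that $\ff_{Z_T}$ comes from an elliptic curve $H_T$. By Lemma~\ref{L:4} we may choose $H_T$ with full $2$-torsion. Comparing traces modulo $8$ and using \eqref{E:P} and \eqref{E:QP}, we get
\begin{equation}\label{E:det}
\tr\Phi_{H_T}=\tr X_T,\qquad \det\Phi_{H_T}=\det X_T\qquad\text{on }G_K.
\end{equation}
A quadratic form over $\F_2$ is determined by its values. So the second identity holds in the symmetric square of $K^\times/K^{\times2}$, and we may apply to it either of the maps $\omega$ of Lemma~\ref{L:local}(i).

Take $T=\{0,i,j\}$. By Proposition~\ref{P:reduction}(ii) or (iv), $\ff_{Z_T}$ is special at some prime, so $H_T$ exists by (M4). As $a+b$ is odd, $Z_T$ is admissible over $M$, and $\tau(H_T)=\tau(Z_T)$ by \eqref{E:same}. Lemma~\ref{L:local}(i), \eqref{E:det} and \eqref{E:QP} now give
\[
\omega(\alpha_{ij})\,\omega(\alpha_{ji})=\omega(A_{ij})\,\omega(A_{ji}).
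\]
For $\omega=v$ this says that $v(\kappa_i)v(\kappa_j)$ is even. The Frobenius of $M$ acts on $K$ as $\sigma_2$, so $v(\kappa_{2i})=v(\kappa_i)$ and $y_{2i}=y_i^2$. Hence every $v(\kappa_i)$ is even. For $\omega=w$ we get
\begin{equation}\label{E:y}
y_iy_j+\xi_{ij}y_j+\xi_{ji}y_i=0,\qquad \xi_{ij}=w(A_{ij})=\frac{\theta_i}{\theta_i+\theta_j}+\pi\theta_i^2 .
\end{equation}
We claim that either all $y_i$ vanish, or
\begin{equation}\label{E:exception}
\pi=0\quad\text{and}\quad y_i=\frac{\theta_i}{\theta_i+C}\ \text{ for all }i\in I,\qquad\text{with $C\in\F_2$, and $C=0$ if $r=7$.}
\end{equation}

If $r=7$, then $K$ has narrow class number one. So $[\kappa]$ is $0$ or $\nu$, and $w(\kappa_i)=\varepsilon_r$. Equation \eqref{E:y} for $(i,j)=(1,2)$ becomes $\pi(\theta^3+\theta^6)=0$. Thus $\pi=0$ and $y_i=\varepsilon_r$, as claimed.

Let $r\geq11$, so that $n\geq5$. If $y_j=0\neq y_i$, then $\xi_{ji}=0$, so $\theta_j(\theta_i+\theta_j)=1$. This allows at most one $i$ for a given $j$, and at most two $j$ for a given $i$, which would force $n\leq3$. So we may assume that no $y_i$ vanishes. With $z_i=\theta_i/y_i$, equation \eqref{E:y} becomes
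\[
z_i+z_j=(\theta_i+\theta_j)\bigl(1+\pi(\theta_iz_i+\theta_jz_j)\bigr).
\]
If $\pi=0$, then $z_i=\theta_i+C$ for a constant $C$, and $y_{2i}=y_i^2$ gives $C\in\F_2$. If $\pi=1$, adding the equations for the three pairs in a triple shows that the points $(\theta_i,\theta_iz_i)$ are collinear. So $z_i=A/\theta_i+B$ for constants $A,B$, and the equation becomes
\[
B\theta_j^2+(1+B\theta_i)\theta_j+A/\theta_i=0.
\]
For fixed $i$ this is a non-zero polynomial in $\theta_j$ of degree at most $2$ with $n-1\geq4$ roots, which is impossible. The claim follows.

\medskip
\noindent\emph{Step 4: the exceptions do not occur.}
Assume \eqref{E:exception}, and let $U=\{1,2,4\}$. In this step $s_1,s_2,s_3,D$ refer to $(\theta,\theta^2,\theta^4)$, so $s_2=\theta^3(1+\theta^2+\theta^3)$. Since $4\mid ab$, the roots of $Z_U$ are congruent to the $\theta_i^2$ modulo $4$. By Lemma~\ref{L:local}(ii),
\begin{equation}\label{E:ZU}
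\tau(Z_U)=-1,\qquad J(Z_U)=s_2^3/D^2.
\end{equation}
If $r\geq11$, then $s_2\neq0$, so inertia acts through $\SL_2(\F_3)$ and $\ff_{Z_U}$ is supercuspidal at a prime above $2$. If $r=7$, then $n$ is odd. In both cases $H_U$ exists. We will show that $\Phi_{H_U}$ is conjugate to $X_U$.

Each of $\theta_1^2,\theta_2^2,\theta_4^2$ lies between the other two in some real embedding. Indeed, send $\zeta^2$ to the point of the unit circle at the fraction $m/r$ of a full turn. The middle index is $2$, $1$ or $4$ when $m/r$ lies in $(0,\frac16)$, $(\frac15,\frac13)$ or $(\frac25,\frac12)$ respectively, and all three cases occur for $r\geq7$. Let $\gamma_1,\gamma_2,\gamma_3$ be corresponding complex conjugations, and put $g_l=\gamma_l\iota\in G_L$. We read off two facts from \eqref{E:Phi}.
\begin{enumerate}[(a)]
\item The three matrices $X_U(g_l)$ form a basis of $M_2(\F_2)$ modulo scalars. Indeed, $X_U(\iota)$ is scalar, and $\langle X_U(\gamma_l)R_i,R_i\rangle=1$ exactly when $i$ is the middle index.
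\item If $T=\{0,i,j\}$, the three matrices $X_T(g_l)$ have the common eigenvector $R_0$. Indeed, $\langle X_TR_0,R_0\rangle=\kappa_i+\kappa_j$ vanishes at each $g_l$.
\end{enumerate}
For $\Phi:G_K\to M_2(\F_2)$ put
\[
t(\Phi)=\tr\bigl(\Phi(g_1)\Phi(g_2)\Phi(g_3)\bigr),\qquad t'(\Phi)=\tr\bigl(\Phi(g_3)\Phi(g_2)\Phi(g_1)\bigr).
\]

Fix one solution in our sequence, with factors $f_i^0$ and Frey curves $Z_T^0$. Let $\Gamma\subset G_K$ be the subgroup on which $[f_i^0]=\kappa_i$ for all $i$. By Steps 1 and 2 it contains $\iota$ and the complex conjugations, and on it $\Phi_{Z_T^0}=X_T$. By \eqref{E:inert}, Lemma~\ref{L:16} and Chebotarev,
\[
\sum_T\tr\rho_{H_T,2}(g)\equiv\sum_T\tr\rho_{Z_T^0,2}(g)\pmod{16}\qquad\text{for all $g\in\Gamma$ with $\chi(g)=1$},
\]
where $T$ runs over the triples in $\{0,1,2,4\}$. Evaluate both sides on the element $\iota(g_1-1)(g_2-1)(g_3-1)$ of the group ring, and divide by $8$. This gives
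\[
\sum_Tt(\Phi_{H_T})=\sum_Tt(X_T).
\]
By Fricke's identities, $t+t'$ and $tt'$ are integral polynomials in the traces and determinants of the three matrices and of their pairwise sums. So \eqref{E:det} shows that the unordered pair $\{t,t'\}$ is the same for $\Phi_{H_T}$ and $X_T$. If $0\in T$, then $t(X_T)=t'(X_T)$ by (b), and so $t(\Phi_{H_T})=t(X_T)$. We conclude that $t(\Phi_{H_U})=t(X_U)$.

Extend $X_U$ and $\Phi_{H_U}$ to $G_K\times\F_2$ by sending the new generator to the identity matrix. By \eqref{E:det} they pull back the non-degenerate quadratic form $\det$ to the same form, and by (a) the first is surjective. So they differ by an isometry of $(M_2(\F_2),\det)$ fixing the identity. The orthogonal group has order $72$ and is transitive on the six invertible matrices, so there are twelve such isometries. They are the six conjugations and their composites with the adjugate map, which exchanges $t$ and $t'$. Now $\tr(ABC)-\tr(CBA)$ is a non-zero alternating form on $M_2(\F_2)$ modulo scalars, so $t(X_U)\neq t'(X_U)$ by (a). Hence $\Phi_{H_U}$ is conjugate to $X_U$.

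We can therefore label the roots of $H_U$ so that $[e_i-e_j]=\mu_{ij}+\kappa_k$. By \eqref{E:exception},
\[
w(e_i-e_j)=\frac{\theta_j}{\theta_i+\theta_j}+\frac{\theta_k}{\theta_k+C}=\frac{\beta_j}{\beta_i+\beta_j},\qquad \beta_i=\theta_j\theta_k+C\theta_i.
\]
The $\beta_i$ are distinct, and they are non-zero because $\theta^3\neq 1$ and $\theta^5\neq1$. By \eqref{E:same} and \eqref{E:ZU} we have $\tau(H_U)=-1$, so Lemma~\ref{L:local}(iii) gives
\[
J(H_U)=\frac{(s_1+C)^3(s_3+Cs_2)^3}{D^2\prod_{i\in U}(\theta_i+C)^2}.
\]
This must equal $J(Z_U)=s_2^3/D^2$. For $C=0$, that means
\[
0=s_1^3s_3+s_2^3=(\theta^2+\theta^6)(\theta^4+\theta^5)(\theta^8+\theta^3),
\]
so $\theta^5=1$, against \eqref{E:generic}. For $C=1$ we have $r\geq11$, so $s_2\neq0$, and
\[
(s_1+1)(s_3+s_2)=s_2(1+\theta)^2(1+\theta+\theta^3).
\]
The equality then reads $(1+\theta+\theta^3)^3=(1+\theta)^8$. The difference of the two sides is $\theta$ times the second polynomial in \eqref{E:generic}, again a contradiction. Thus $y_i=0$ for all $i$.

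\medskip
\noindent\emph{Step 5: reciprocity.}
Let $\eta=(-\delta_1^2)^{\varepsilon_r}\kappa$. We have shown that $\eta$ is totally positive, that it has even valuation at every prime, and that $w(\sigma_i\eta)=\varepsilon_r+\pi\theta_{2i}$. The Hilbert symbol $(\eta,\eta\,\sigma_2\eta)$ is therefore trivial at all places not above $2$. Over an unramified extension of $\Q_2$ one has $(1+2x,1+2y)=(-1)^{\operatorname{Tr}(xy)}$. So the product formula gives, in $\F_2$,
\[
0=\pi\sum_{i\in I}(\varepsilon_r+\theta_{2i})(\theta_{2i}+\theta_{4i})=\pi\sum_{i\in I}(\theta_{4i}+\theta_{6i}+\theta_{2i})=\pi.
\]
Hence $4\mid ab$, and the character $[(-1)^{\varepsilon_r}\eta]$ is unramified at every finite prime. As $[K:K_2]$ is odd, the norm of $(-1)^{\varepsilon_r}\eta$ to $K_2$ has the same property, and it has sign $(-1)^{\varepsilon_r}$ at every real place. But $K_2$ has odd narrow class number, so this norm is a square. Therefore $\varepsilon_r=0$, that is, $r\nmid a+b$ and $\eta=\kappa$.
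\end{proof}

We now prove Theorem~\ref{T:main}. If it fails, there is a sequence as in Proposition~\ref{P:limit} along which $2\mid a+b$ or $r\mid a+b$.

\medskip
(1) Suppose that $a+b$ is odd. Then $r\mid a+b$, which contradicts Proposition~\ref{P:descent}.

\medskip
(2) Suppose that $a+b$ is even. As $d$ is odd, $2^p\mid a+b$. Put $A=a^r$ and $B=-b^r$, so that $A-B=dc^p$, and consider the curve of genus $r-1$
\[
\mathcal C:Y^r=X^2(X-A)/(X-B).
\]
The involution $s:(X,Y)\mapsto(AB/X,-a^3b/Y)$ inverts the automorphism $Y\mapsto\zeta Y$. So $\calJ=(1+s)\Jac(\mathcal C)$ has dimension $n$ and real multiplication by $\mathcal O_K$, defined over $K$. Let $\fp\mid p$ be a prime of $K$, and let $\rho$ and $\rhobar$ be the two-dimensional representations of $G_K$ on $V_\fp\calJ$ and $\calJ[\fp]$. They have cyclotomic determinant.

\smallskip
(2a) \emph{Reduction.} Let $\ell\neq r$ be a prime. If $\ell\nmid AB(A-B)$, then $\mathcal C$ has good reduction. Otherwise $\ell$ divides exactly one of the three factors. The stable model of the line marked at $0,\infty,A,B$ then has two components, and we normalize it in $\mathcal C$.

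If $\ell\mid A$, the components upstairs are $Y^r=X^3/(X-B)$ and $Y^r=-X^2(X-1)/B$. If $\ell\mid B$, they are $Y^r=X(X-A)$ and $Y^r=-AX^2/(X-1)$. No base extension is needed, because $A$ and $B$ are $r$-th powers. Each of these components has genus $n$, so $\Jac(\mathcal C)$ has good reduction.

If $\ell\mid A-B$, the components are the rational curves $Y^r=X^2$ and $Y^r=B^2(X-1)/X$, and the cover is \'etale over the node. So they meet in $r$ nodes, each of thickness $v_\ell(dc^p)$. Thus $\Jac(\mathcal C)$ has toric reduction, and its monodromy pairing is divisible by $v_\ell(dc^p)$. By rigid uniformization its $p$-torsion is finite flat when $\ell\nmid d$.

In conclusion, $\calJ$ is semistable away from $\fr$, it is toric above $2$, and $\rhobar$ is finite flat at every prime not dividing $rd$.

\smallskip
(2b) \emph{Modularity.} Put $t=A/B$. Then $\mathcal C$ is isomorphic to the Euler curve $y^r=x^2(1-x)/(1-tx)$. So, up to twist by a character, $\rho|_{G_L}$ is a realization of the hypergeometric motive
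\[
\mathcal H\bigl((\tfrac1r,-\tfrac1r),(\tfrac3r,-\tfrac3r)\mid t\bigr).
\]
By \cite[Theorems A(2) and 3.2]{MPV}, the realizations of this motive extend to modular representations of $G_K$ with cyclotomic determinant, provided that $t\notin\{0,1,2^{\pm1},4^{\pm1},(4/3)^{\pm1}\}$ and that $-t$ is not a square in $L$. Both conditions hold, because $t\neq1$, $t\equiv1\pmod4$ in $\Z_2$, and $2$ is unramified in $L$.

The representation $\rho|_{G_L}$ is semisimple, and its image contains a non-trivial unipotent element, coming from inertia at $2$. So its projective image has trivial centralizer, and the projective representation has only one extension to $G_K$. Therefore $\rho$ is a quadratic twist of a modular representation, and is modular.

\smallskip
(2c) \emph{Irreducibility.} We argue as in \cite{FSirr}. Suppose that $\rhobar$ is reducible for infinitely many terms of the sequence. Its two characters are unramified outside $pr$. Since $\calJ$ is semistable over $K(\calJ[3])$, an even integer $N$ depending only on $r$ kills them on inertia at $\fr$. By Raynaud's theorem, the first character is given on inertia above $p$ by fundamental characters with exponents $m_i\in\{0,1\}$, for $i\in I$, and the second by the exponents $1-m_i$. Class field theory gives
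\[
\prod_{i\in I}\sigma_i(x)^{Nm_i}\equiv1\pmod\fp\qquad\text{for all }x\in\mathcal O_K^\times.
\]
For large $p$ these congruences are equalities, so the $m_i$ are all equal by Dirichlet's unit theorem. Hence one of the characters has order dividing $Nh$, where $h$ is the class number of $K$.

Fix $\fl\nmid2rd$. By Proposition~\ref{P:limit}(iii) and (2a), $\calJ$ eventually has good reduction at $\fl$. Some eigenvalue $x$ of $\rho(\Frob_\fl)$ then satisfies $x^{Nh}\equiv1$ modulo a prime above $p$. But $x$ lies in a finite set of Weil numbers, none of which is a root of unity. This bounds $p$, a contradiction.

\smallskip
(2d) \emph{Conclusion.} By (M2), $\rhobar$ arises from one of finitely many newforms $\ff$ of level prime to $2$. Let $\fq\mid2$. As $\calJ$ is toric at $\fq$, we have $a_\fq(\ff)\equiv\pm(\Norm\fq+1)$ modulo a prime above $p$. For large $p$ this contradicts (M3). \qed

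\begin{remark}\label{R:hyp}
The parity of $d$ is used to remove $2$ from the level in (2d). The condition on the prime factors of $d$ is used in Step 2, to see that $\kappa$ has even valuation at the primes dividing $d$. In Theorem~\ref{T:main} one may also allow prime factors $q\equiv1\pmod r$ that split completely in the ray class field of $K$ of modulus $4\infty$. The primes above such a $q$ have totally positive generators congruent to $1$ modulo $4$, which correct the valuations of $\kappa$ without changing its signs, $\varepsilon_r$ or the $w(\kappa_i)$. Arbitrary primes $q\equiv1\pmod r$ need a new idea: for $r=7$ and $d=379$, the Frey curves of the pair $(3,4)$ satisfy every constraint used in Steps 1--4.
\end{remark}

\section{Proof of Theorem~\ref{T:second}}

If $r\mid d$, then $r\mid a+b$ for every solution, so case (i) is contained in Theorem~\ref{T:main}. Suppose that the theorem fails in case (ii) or (iii), and take a sequence as in Proposition~\ref{P:limit}. By Theorem~\ref{T:main}, $a+b$ is odd, so Proposition~\ref{P:descent} applies.

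\medskip
In case (ii), let $\fq\mid q$ be a prime of $K$. It is inert in $L$, and its norm is $q^m\equiv1\pmod4$. So $\chi(\fq)=\nu(\fq)=1$. The form $\ff_F$ is Steinberg at $\fq$, so a Frobenius element has eigenvalues $\pm(1,q^m)$, and $\det(1-\varrho_F(\Frob_\fq))$ is divisible by $4$. By \eqref{E:kappa}, $[\kappa](\fq)=1$. This holds for every $\fq\mid q$, and $[K:K_2]$ is odd. Hence $\Norm_{K/K_2}(\kappa)$ is not a square in $K_\fq$, contradicting Proposition~\ref{P:descent}.

\medskip
In case (iii), the character $\nu+[\kappa]$ is ramified at $\fr$, so it is non-zero. By \eqref{E:kappa} and unique factorization, $\chi$ is one of the two characters that Lemma~\ref{L:4} attaches to $\varrho_F$. The form $\ff_F$ is Steinberg at the primes dividing $d$. So it comes from an elliptic curve over $K$ with $2$-division field $L$, which we may write as
\[
E:Y^2=X(X-e)(X-\bar e),\qquad e\in L.
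\]
Its Legendre parameter $\lambda=\bar e/e$ has absolute value $1$ in every complex embedding. It is a unit at the primes not dividing $2rd$, where $E$ has good reduction. It is also a unit at the primes dividing $rd$, since these are fixed by complex conjugation. At the primes dividing $d$ the reduction is multiplicative, so $\lambda\equiv1$ modulo each of them.

The automorphism $\sigma_2$ fixes every prime of $L$ above $2$. So $\sigma_2(\lambda)/\lambda$ is a unit all of whose conjugates have absolute value $1$, and by Kronecker's theorem it is a root of unity. It is congruent to $1$ modulo a prime not dividing $2r$, hence equal to $1$. Thus $\lambda$ lies in $\Q_2\subset M$.

Since $4\mid ab$, the symmetries of \eqref{E:rrp} allow us to assume from the start that $(a,b)\equiv(1,0)\pmod4$. After a translation, the roots of $F$ are then congruent to $1,\zeta^2,\zeta^{-2}$ modulo $4$. By \eqref{E:same} and Lemma~\ref{L:local}(ii) with $\beta=(1,\zeta,\zeta^{-1})$,
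\[
J(E)=J(F)=(1+\theta)^3/\theta^4\neq 0.
\]
But over $M$ the curve $E$ is a quadratic twist of a curve defined over $\Q_2$. So $J(E)$ is fixed by Frobenius and equals $1$. This gives $\theta^4+\theta^3+\theta^2+\theta+1=0$, contradicting \eqref{E:generic}. \qed

\end{document}
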